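# A short proof that $A_n$-maps are maps from projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsutaya proved that the space of $A_n$-maps $G\to H$ between topological monoids is weakly equivalent to $\operatorname{Map}_*(B_nG,BH)$ when $H$ is grouplike. We give a short proof. The $n$-simplex contains a box on which the map induced by an $A_n$-map is exactly the adjoint of its top homotopy, and outside which that homotopy plays no role. The inductive step therefore reduces to two strict pullback squares.

## 1. Introduction

Spaces are compactly generated and weak Hausdorff. A topological monoid is based at its unit $e$. It is *well-pointed* if the inclusion of $e$ is a cofibration, and *grouplike* if its $\pi_0$ is a group. An $A_n$-map $G\to H$ induces a based map $B_nG\to B_nH\subset BH$. This defines
$$\Phi_n\colon \mathcal A_n(G,H)\longrightarrow \operatorname{Map}_*(B_nG,BH).$$
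The definitions are recalled in §2.

**Theorem** (Tsutaya [T1, Theorem 6.1]). *Let $G$ be a well-pointed topological monoid of the homotopy type of a CW complex, and let $H$ be a well-pointed grouplike topological monoid. Then $\Phi_n$ is a weak equivalence for $1\le n\le\infty$.*

### Previous work

Sugawara [Su] and Stasheff [St] characterized $A_\infty$-maps and $A_n$-maps by means of classifying and projective spaces. Fuchs [F] obtained the correspondence of path components for $n=\infty$. Vogt [V] proved a mapping-space version for $n=\infty$, formulated with the Boardman–Vogt construction, for well-pointed monoids with the target having a continuous homotopy inverse.

The only complete proof of the theorem as stated that I know is Tsutaya's. It is an induction on $n$ with three parts.

1. The fibre sequences of the two towers are compared up to homotopy. This uses an auxiliary bar construction, a pinch map and principal actions.
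2. Surjectivity on $\pi_0$ is proved separately when $H$ is a topological group, by lifting in the universal bundle.
3. A general $H$ is replaced by a topological group. This uses simplicial homotopy theory, composition and inversion of $A_n$-equivalences, and homotopy invariance of $\mathcal A_n$.

### What is new

The contribution here is the proof. It treats the same map under the same hypotheses. We keep the induction on $n$, but need none of the three parts above.

Let $\zeta\colon H\to\Omega BH$ be the canonical map. We enlarge $B_{n-1}G$ to a subspace $N\subset B_nG$ that deformation retracts onto it. For an $A_n$-map $f$, the restriction of $\Phi_n(f)$ to $N$ depends only on the underlying $A_{n-1}$-map. On the rest of $B_nG$, it is *equal* to the adjoint of $\zeta$ composed with the top homotopy of $f$. So $\Phi_n$ factors into two maps of pullbacks, each visibly a weak equivalence. The diagrams commute strictly, and all path components are handled at once.

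The cubical coordinates and the induction are taken from [T1], whose pinch map also singles out a subcube. Building $A_n$-forms one cube at a time is classical [St, V]. No result of [T1] is used. Apart from general facts about cofibrations and fibrations, the only input is the classical fact, also needed in [T1], that $\zeta$ is a weak equivalence.

The proof is §4. Sections 2 and 3 and the appendix contain the definitions and standard background, with the routine verifications included.

## 2. Definitions

These are the definitions of [T1, §§4–5] (see also [T2, §2]), written with numbers and monoid elements interleaved.

### $A_n$-maps

A *word of length $i\geq 1$* is a sequence
$$w=(g_1,t_1,g_2,\dots,t_{i-1},g_i)\in[0,\infty]^{i-1}\times G^i .$$
An *$A_n$-map of size $\ell\in[0,\infty)$* is a continuous $H$-valued function $f$ on the words of length at most $n$ that obeys the following rules.

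* **(A1)** $f(\dots,g,0,g',\dots)=f(\dots,gg',\dots)$.
* **(A2)** $f(u,t,v)=f(u)f(v)$ for words $u,v$ and $t\ge\ell$.
* **(A3)** $f(e)=e$, $\ f(e,t,v)=f(v)=f(v,t,e)$, and $f(\dots,s,e,t,\dots)=f(\dots,\max(s,t),\dots)$.

The pairs $(f,\ell)$ form the space
$$\mathcal A_n(G,H)\subset\prod_{i\le n}\operatorname{Map}([0,\infty]^{i-1}\times G^i,H)\times[0,\infty).$$

### Projective spaces

Put
$$Q_i=\{(t_0,\dots,t_i)\in[0,\infty]^{i+1}:\max_k t_k=\infty\}.$$
After identifying $[0,\infty]$ with $I=[0,1]$, radial projection is a homeomorphism $Q_i\cong\Delta^i$. The boundary $\partial Q_i$ is the set where some $t_k=0$.

The space $B_nG$ is the quotient of $\coprod_{0\le i\le n}Q_i\times G^i$, with points written $[t_0,g_1,t_1,\dots,g_i,t_i]$, by the face and degeneracy relations:

* **(B1)** $[\dots,g,0,g',\dots]=[\dots,gg',\dots]$, $\ [0,g,t,\dots]=[t,\dots]$, and $[\dots,t,g,0]=[\dots,t]$.
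* **(B2)** $[\dots,s,e,t,\dots]=[\dots,\max(s,t),\dots]$.

Its basepoint is $*=[\infty]$, and $BG=B_\infty G$. Let $T\subset G^n$ be the set of tuples with some entry $e$. The usual skeletal filtration of a realization gives
$$B_nG=B_{n-1}G\ \cup_{\,\partial Q_n\times G^n\,\cup\, Q_n\times T}\ (Q_n\times G^n).\tag{1}$$

We parametrize loops by the arc $Q_1$. The canonical map is then
$$\zeta\colon H\to\Omega BH,\qquad \zeta(h)(s,t)=[s,h,t].$$

### The induced map

Let $f$ have size $\ell$, and let $x=(t_0,g_1,\dots,g_i,t_i)$ represent a point of $B_nG$. A *cut set* for $x$ is a subset $S\subset\{0,\dots,i\}$ such that $t_k\ge\ell$ for $k\in S$ and $t_k\le\ell$ for $k\notin S$. It is nonempty because some $t_k=\infty$. Write
$$x=(a,s_0,w_1,s_1,\dots,w_r,s_r,b),$$
where the $s_j$ are the numbers indexed by $S$, the $w_j$ are words, and the ends $a,b$ may be empty. Discard the ends and put
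$$Bf(x)=[s_0-\ell,\ f(w_1),\ s_1-\ell,\ \dots,\ f(w_r),\ s_r-\ell]\in BH.\tag{2}$$

**Lemma 1.** *For any function $f$ obeying (A1)–(A3), continuous or not, formula (2) defines a based function $Bf\colon B_nG\to BH$.*

*Proof.* Adding a cut at a number $t_k=\ell$ produces a $0$ in (2). By (B1) and (A2), this does not change the value. So we may cut exactly at the numbers greater than $\ell$.

A zero is then never cut. It lies in a discarded end or inside some $w_j$, so (2) respects (B1) by (A1).

For (B2), consider a segment $s,e,t$. If at most one of $s,t$ is cut, then $e$ lies in a discarded end or can be removed from its word $w_j$ by (A3). If both are cut, use $f(e)=e$ and (B2) in $BH$. ∎

We set $\Phi_n(f,\ell)=Bf$. For fixed $i$ and $S$, the condition that $S$ be a cut set is closed in $(\ell,x)$. Where it holds, (2) is jointly continuous in $(f,\ell)\in\mathcal A_n(G,H)$ and $x$. There are finitely many $S$ for each $i$, so $Bf$ and $\Phi_n$ are continuous.

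### Extending an $A_{n-1}$-map

Fix $\ell=1$. Call a word *reducible* if it contains the letter $e$, the number $0$, or a number $\ge1$. These are the words to which a rule applies.

**Lemma 2.** *Let $f$ be an $A_{n-1}$-map of size $1$. The rules (A1)–(A3) assign an unambiguous value to each reducible word $w$ of length $n$. This value is continuous in $(f,w)$.*

*Proof.* Each application of a rule acts at one entry of $w$. Two applications at non-adjacent entries commute, by associativity of the two multiplications and of $\max$. They give the same value because $f$ obeys the rules on shorter words.

Adjacent entries are a letter $e$ and a number $t$; by symmetry let $t$ follow $e$. If $t=0$, both rules give the same shorter word. If $t\ge1$, both give $f(u)f(v)$ for $w=(u,s,e,t,v)$, and both give $f(v)$ for $w=(e,t,v)$.

Continuity follows by pasting over finitely many closed sets. ∎

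## 3. Standard facts

Cofibrations are closed Hurewicz cofibrations, and fibrations are Hurewicz fibrations.

**(F1)** If $A\subset X$ and $A'\subset X'$ are cofibrations, so is $A\times X'\cup X\times A'\subset X\times X'$. If in addition $A$ is a strong deformation retract of $X$, this subspace is a strong deformation retract of $X\times X'$. The inclusion of a strong deformation retract in a metrizable space is a cofibration. See [M2, §6.4].

**(F2)** Restriction of maps, or of based maps, along a cofibration is a fibration. If $X$ has CW homotopy type, $\operatorname{Map}(X,-)$ preserves weak equivalences. See [MP, Chapter 17].

**(F3)** A termwise weak equivalence between diagrams $X\to Z\leftarrow E$ in which $E\to Z$ is a fibration induces a weak equivalence of pullbacks. In particular, the pullback of a weak equivalence along a fibration is a weak equivalence. A termwise weak equivalence between towers of fibrations induces a weak equivalence of limits. See [H, §§13.3, 15.10].

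**(F4)** If $H$ is well-pointed and grouplike, $\zeta\colon H\to\Omega BH$ is a weak equivalence. This is the classical consequence of the Dold–Lashof quasifibration [DL; M1, Theorem 7.6]. The appendix gives the deduction for the present coordinates.

## 4. Proof of the theorem

Let $\mathcal F_n\subset\mathcal A_n(G,H)$ be the subspace of maps of size $1$. It is a deformation retract. At time $\tau\in I$, precompose $f$ with multiplication of all numbers by $\lambda=\max(1,\ell)^\tau$, and give the result the size $\max(\ell/\lambda,\tau)$.

Write $Y=BH$. It thus suffices to show that
$$\Phi_n\colon\mathcal F_n\to\operatorname{Map}_*(B_nG,Y)$$
is a weak equivalence. For $n=0$ both sides are points. Let $1\le n<\infty$, and assume the claim for $n-1$.

### Step 1. The source is a pullback

Consider the spaces of words
$$K=I^{n-1}\times G^n,\qquad \partial K=\partial I^{n-1}\times G^n\cup I^{n-1}\times T .$$
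The inclusions $T\subset G^n$ and $\partial K\subset K$ are cofibrations by (F1). The well-pointed space $G$ is based homotopy equivalent to a CW complex based at a vertex. The constructions $K$ and $\partial K$ preserve based homotopies in $G$, so both spaces have CW homotopy type.

Every word of length $n$ outside $K$ is reducible, and the reducible words in $K$ form $\partial K$. By Lemma 2, each $f\in\mathcal F_{n-1}$ determines a map $\partial f\colon\partial K\to H$, and extending $f$ to an element of $\mathcal F_n$ is the same as extending $\partial f$ over $K$. That is,
$$\mathcal F_n=\mathcal F_{n-1}\times_{\operatorname{Map}(\partial K,H)}\operatorname{Map}(K,H).$$
Using the map $f\mapsto\zeta\circ\partial f$, define
$$P=\mathcal F_{n-1}\times_{\operatorname{Map}(\partial K,\Omega Y)}\operatorname{Map}(K,\Omega Y).$$
By (F2), (F3) and (F4), composition with $\zeta$ gives a weak equivalence
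$$\alpha\colon\mathcal F_n\to P.$$

### Step 2. The box

Let $R\subset Q_n$ be the set where $\{0,n\}$ is a cut set:
$$R=\{t\in Q_n:\ t_0,t_n\ge1,\ \ t_1,\dots,t_{n-1}\le1\}\ \cong\ Q_1\times I^{n-1}.$$
For $n=2$, this is a rectangle resting on one edge of a triangle. Identify $Q_1\times K$ with $R\times G^n$ by $((s,t),w)\mapsto(s+1,w,t+1)$. On this set, formula (2) reads
$$Bf[s+1,w,t+1]=[s,f(w),t]=\zeta(f(w))(s,t).\tag{3}$$

The set $R\setminus\partial R$ is given by $t_0,t_n>1$ and $0<t_k<1$ for $0<k<n$. It is open in $Q_n$ and misses $\partial Q_n$. Let $L$ be its complement in $Q_n$, and put
$$N=B_{n-1}G\cup(\text{image of }L\times G^n)\subset B_nG.$$
The closed sets $L$ and $R$ cover $Q_n$ and meet in $\partial R$. So the attachment (1) can be made in two stages:
$$N=B_{n-1}G\ \cup_{\,\partial Q_n\times G^n\,\cup\,L\times T}\ (L\times G^n),\tag{4}$$
$$B_nG=N\ \cup_{\,\partial Q_1\times K\,\cup\,Q_1\times\partial K}\ (Q_1\times K).\tag{5}$$
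By (5) and (F1), the inclusion $N\subset B_nG$ is a cofibration.

*The subspace $B_{n-1}G$ is a strong deformation retract of $N$.* To see this, choose $c\in R\setminus\partial R$. Since $R$ is a ball, $R\setminus\{c\}$ retracts onto $\partial R$. Extending by the identity gives a retraction $\rho\colon Q_n\setminus\{c\}\to L$. Since $Q_n$ is a ball, there is a strong deformation retraction $h_\tau$ of $Q_n\setminus\{c\}$ onto $\partial Q_n$. Then $\rho h_\tau|_L$ is a strong deformation retraction of $L$ onto $\partial Q_n$. Now apply (F1) and (4).

### Step 3. Outside the box, only $\mathcal F_{n-1}$ matters

Let $f\in\mathcal F_{n-1}$. Extend it to a possibly discontinuous function $\tilde f$ on words of length $n$, using Lemma 2 on the reducible words and arbitrary values on the others. Then $\tilde f$ obeys (A1)–(A3), so Lemma 1 gives a function
$$\Psi(f)=B\tilde f|_N\colon N\to Y.$$

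This function is independent of the choices and is jointly continuous in $f$ and the point of $N$. Indeed, on $B_{n-1}G$ it is $\Phi_{n-1}(f)$, and $L\times G^n$ has the following finite closed cover.

* The sets with a given cut set $S\ne\{0,n\}$. Here (2) involves only words of length less than $n$.
* The set $\partial Q_1\times K$. Here the value is $*$, by (3).
* The set $Q_1\times\partial I^{n-1}\times G^n$. Here, as on all of $Q_1\times\partial K$, the value is $\zeta(\partial f(w))(s,t)$, by (3).

We obtain a continuous map
$$\Psi\colon\mathcal F_{n-1}\to\operatorname{Map}_*(N,Y).$$
Its composite with restriction to $B_{n-1}G$ is $\Phi_{n-1}$. That restriction is a homotopy equivalence by Step 2. Hence $\Psi$ is a weak equivalence, by the inductive hypothesis.

### Step 4. Conclusion for finite $n$

By (5), an extension of $\Psi(f)$ over $B_nG$ is a map $Q_1\times K\to Y$ that is constant at $*$ on $\partial Q_1\times K$ and adjoint to $\zeta\circ\partial f$ on $Q_1\times\partial K$. By the exponential law, this is the same as a map $K\to\Omega Y$ extending $\zeta\circ\partial f$. So the space $P$ of Step 1 is also the pullback
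$$
\begin{array}{ccc}
P&\xrightarrow{\ \ \beta\ \ }&\operatorname{Map}_*(B_nG,Y)\\
\big\downarrow&&\big\downarrow\\
\mathcal F_{n-1}&\xrightarrow{\ \ \Psi\ \ }&\operatorname{Map}_*(N,Y).
\end{array}
$$
The right-hand map is a fibration and $\Psi$ is a weak equivalence. By (F3), $\beta$ is a weak equivalence.

For $f\in\mathcal F_n$, the maps $\beta\alpha(f)$ and $Bf$ agree on $N$ by Step 3, and on $Q_1\times K$ by (3). Therefore
$$\Phi_n=\beta\circ\alpha$$
is a weak equivalence. This completes the induction.

### Step 5. The case $n=\infty$

The maps $\mathcal F_n\to\mathcal F_{n-1}$ are fibrations by Step 1. The maps $\operatorname{Map}_*(B_nG,Y)\to\operatorname{Map}_*(B_{n-1}G,Y)$ are fibrations by (1). The $\Phi_n$ commute strictly with these maps, and their limit is $\Phi_\infty\colon\mathcal F_\infty\to\operatorname{Map}_*(BG,Y)$. It is a weak equivalence by (F3). ∎

### A variant

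**Corollary of the proof.** *Let $G$ and $H$ be well-pointed topological monoids, and suppose that $\zeta\colon H\to\Omega BH$ is a homotopy equivalence. Then $\Phi_n$ is a homotopy equivalence for $1\le n\le\infty$, with no CW hypothesis on $G$.*

*Proof.* The CW hypothesis was used only to see that $\zeta$ induces equivalences on $\operatorname{Map}(K,-)$ and $\operatorname{Map}(\partial K,-)$. For a homotopy equivalence this is automatic. Fact (F3) also holds for homotopy equivalences, because every space is fibrant in the Strøm model structure [MP, Chapter 17]. The same induction applies. ∎

A statement of this kind for Moore loop space targets is attributed to Iwase in [T1, Remark 6.5], with an indication of proof. For $n=\infty$, compare [V].

## Appendix. The classical fact (F4)

Let $B'=B(*,H,*)$ and $E'=B(*,H,H)$ be the bar constructions formed with ordinary simplices. The space $E'$ is contractible. For $H$ well-pointed and grouplike, $p\colon E'\to B'$ is a quasifibration with fibre $H$ [M1, Theorem 7.6]. Thus $h\mapsto(h,\text{constant path})$ is a weak equivalence from $H$ to
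$$F=\{(x,\gamma): x\in E',\ \gamma\text{ a path in }B'\text{ from }p(x)\text{ to }*\}.$$
The canonical loop $\zeta'(h)$ in $B'$ lifts to the edge of $E'$ labelled $(h;e)$, which joins $e$ to $h$. Sliding along this edge deforms the weak equivalence into $h\mapsto(e,\zeta'(h))$. The inclusion of the fibre $\Omega B'$ of the fibration $F\to E'$ is a homotopy equivalence, since $E'$ is contractible. So $\zeta'\colon H\to\Omega B'$ is a weak equivalence.

It remains to compare $B'$ with the model $BH$ of §2. Radial projection $Q_i\to\Delta^i$ respects faces but not degeneracies, so we use another map. Choose a homeomorphism $\theta\colon Q_1\to I$ with $\theta(0,\infty)=0$. For $t\in Q_i$, with $\max\emptyset=0$, put
$$x_j=\theta\Big(\max_{k<j}t_k,\ \max_{k\ge j}t_k\Big),\qquad q_i(t)=(x_1-x_0,\dots,x_{i+1}-x_i).$$
Then $0=x_0\le\dots\le x_{i+1}=1$, so $q_i(t)\in\Delta^i$. Inserting a zero in $t$ repeats an $x_j$. Replacing $t_{j-1},t_j$ by their maximum deletes $x_j$. Hence the $q_i$ respect faces and degeneracies, and induce a based map $q\colon BH\to B'$.

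The straight-line homotopy from $q_i$ to radial projection preserves every face. So $q_i$ is a homotopy equivalence of pairs $(Q_i,\partial Q_i)\to(\Delta^i,\partial\Delta^i)$. By (1) for $H$ and the gluing lemma, $q$ is a homotopy equivalence on each skeleton. The skeletal inclusions are cofibrations, so $q$ is a homotopy equivalence.

Finally, $q_1$ is a homeomorphism, so $\Omega q\circ\zeta$ equals $\zeta'$ up to the parametrization of the loop. Hence $\zeta$ is a weak equivalence. ∎
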